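\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
 \newtheorem{theorem}{Theorem}[section]
 \newtheorem{proposition}[theorem]{Proposition}
 \newtheorem{lemma}[theorem]{Lemma}
 \newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
 \newtheorem{remark}[theorem]{Remark}
 \newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\boldsymbol{C}}
\newcommand{\Z}{\boldsymbol{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sym}{\operatorname{Sym}}
\renewcommand{\phi}{\varphi}
\renewcommand{\theenumi}{{\rm(\arabic{enumi})}}
\renewcommand{\labelenumi}{\theenumi}
\title{Global recognition of complex wave fronts}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
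\maketitle

\begin{abstract}
We study how the singularities of a holomorphic wave front in the
projective space $P^{n+1}$ determine its global equation. We show that
if the singularity type is constant along a single compact surface, then
the whole front lies on the discriminant of one weighted homogeneous
polynomial. This gives a classification of the closed fronts whose local
algebras all have dimension less than $n$. For example, a singular closed
front having only $A_j$-points with $j<n$ is the discriminant of a
polynomial $t^{k+1}+a_2t^{k-1}+\dots+a_{k+1}$ whose coefficients are
homogeneous forms. The bounds are sharp. The main tool is an ``adapted
family'' (Section~\ref{sec:adapted}), obtained by gluing local generating
families along the surface. As an application, we prove that every smooth
nondegenerate variety in $P^N$ other than a quadric has a hyperplane
section with a singular point of Tjurina number at least $N-1$.
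\end{abstract}

\section{Introduction}

We work over the complex numbers. Let $V=\C^{n+2}$, let $P^{n+1}$ be the
space of lines in $V$, and let $\check P^{n+1}$ be the space of
hyperplanes. The projective cotangent bundle is identified with the flag
manifold
\[
  PT^*P^{n+1}=\{(x,\xi)\in P^{n+1}\times\check P^{n+1}\,;\,\xi(x)=0\},
\]
and carries its standard contact structure. Let $M$ be a connected complex
manifold of dimension $n$. A holomorphic map $f:M\to P^{n+1}$ is a
{\em wave front}, or a {\em front}, if it has a lift
$(f,\nu):M\to PT^*P^{n+1}$ which is a Legendrian immersion. Then $\nu$ is
also a front, called the {\em dual\/} of $f$. We call $f$ {\em closed\/}
if $M$ is compact. The {\em local algebra\/} and the {\em multiplicity\/}
of $f$ at $p\in M$ are
\[
  Q_p:=\OO_{M,p}/f^*\m_{f(p)}\OO_{M,p},\qquad \tau(p):=\dim Q_p\le\infty .
\]
A point is an {\em $A_k$-point\/} if the germ of $f$ there is right-left
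equivalent to the standard parametrization of the discriminant of
\begin{equation}\label{eq:Ak}
  t^{k+1}+u_{k-1}t^{k-1}+\dots+u_1t+u_0\qquad(1\le k\le n+1).
\end{equation}
Such a point has multiplicity $k$. The $A_1$-points are the regular
points, and $A_2$ and $A_3$ are the cuspidal edge and the swallowtail. A
front having only such points is an {\em $A$-front}.

Saji, Umehara and Yamada \cite{suy} solved the local recognition problem
for $A_k$-points by constructing the unfolding \eqref{eq:Ak} from the
front. They also observed that every $A$-front is locally the critical
value set of a Morin map, and found global obstructions to this in the
real case. In this paper we consider the global problem in the complex
case, for singularities of arbitrary type: which singularities must occur
on a closed front, and what are the fronts that avoid them?

We show that a small amount of local information determines the entire
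front. If the singularity type is constant along one compact surface in
$M$, then $f(M)$ lies on the discriminant of a weighted homogeneous
polynomial
\begin{equation}\label{eq:F-intro}
  F(z,x)=g(z)+\sum_j a_j(x)\phi_j(z),
\end{equation}
where $g$ represents that type, the $\phi_j$ are monomials, and the $a_j$
are forms on $V$ (Theorem~\ref{thm:surface}). It follows that {\em a closed
front either has a point of multiplicity at least $n$, or is the smooth
weighted complete intersection $\{F=F_z=0\}$ of such a polynomial\/}
(Theorem~\ref{thm:closed}). In particular, a singular closed $A$-front
without $A_n$-points is the discriminant of one global polynomial of the
form \eqref{eq:Ak}, and is the critical value set of a global Morin map
(Corollary~\ref{cor:A}). Neither the surface nor the bound $n$ can be
improved (Example~\ref{ex:binary}).

The closest earlier results concern finite maps to projective space. For
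fronts with $\tau\equiv1$, Theorem~\ref{thm:closed} is the hypersurface
case of the theorem of Fulton and Hansen \cite{fh} that unramified maps of
small codimension are embeddings. Gaffney and Lazarsfeld \cite{gl} proved
that a covering of $P^N$ of degree $d$ has a point of ramification index at
least $\min(d,N+1)$. Lazarsfeld \cite{laz} proved that a smooth triple
covering of $P^N$, $N\ge4$, is a divisor in the total space of a line
bundle. For the branch loci of generic triple coverings,
Corollary~\ref{cor:A} gives the corresponding equation in the same range.

The key to the proof is a normal form for the generating family on the
formal neighborhood of the surface (Section~\ref{sec:adapted}). We use
Arnold's filtration by weights \cite{agv}, and the classical method of
extending objects from a formal neighborhood by vanishing theorems, due to
Grothendieck \cite{sga2} (see also \cite{hm}). The point specific to fronts
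is that the obstruction to gluing takes values in the Milnor algebra of
$g$, and the contact line bundle makes all of its graded pieces negative.

In the final section, we apply the results to dual varieties. It is
classical that a smooth plane curve other than a line or a conic has a
flex. We prove that {\em every smooth nondegenerate variety $X\subset P^N$
other than a quadric has a hyperplane section with a singular point of
Tjurina number at least $N-1$}. This bound is attained for every $N$. If
$X$ is a hypersurface of degree at least three, or has nef canonical
bundle, we obtain the bound $N$ (Theorem~\ref{thm:sections}). Dimca and
Ilardi \cite{di} proved that a smooth hypersurface of degree at least three
in $P^N$, $N\ge3$, has a hyperplane section on which the {\em sum\/} of the
Tjurina numbers is at least $N$. Our theorem gives this bound at a single
point, and also treats arbitrary codimension.

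\section{Criteria for weighted homogeneous fronts}\label{sec:criteria}

Let $\Phi(z,x)$ be a function germ on $(\C^\kappa\times P^{n+1},(0,x_0))$,
and write $\Phi_z=(\Phi_{z_1},\dots,\Phi_{z_\kappa})$. Suppose that the
$\kappa+1$ functions $\Phi,\Phi_z$ vanish at $(0,x_0)$ and have independent
differentials there. Then $\Sigma_\Phi:=\{\Phi=\Phi_z=0\}$ is a manifold of
dimension $n$, and $(z,x)\mapsto(x,[d_x\Phi])$ is a Legendrian embedding of
it. We call $\Phi$ a {\em generating family\/} of this front germ. It is
{\em minimal\/} if $g:=\Phi(\cdot,x_0)$ lies in $\m^3$, where $\m$ is the
maximal ideal of $\C\{z\}$. We allow $\kappa=0$; then $\C\{z\}=\C$ and
$g=0$. A {\em contact transformation\/} replaces $\Phi$ by
$U(z,x)\Phi(\psi(z,x),x)$, where $U$ is a unit and $\psi(\cdot,x)$ is a
change of coordinates. The following fact is standard (see
\cite[\S20]{agv} and the appendix).

\begin{lemma}\label{lem:gf}
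 Every front germ $(f,p)$ has a minimal generating family, and
 $\kappa=\dim\ker df_p$. Any two minimal generating families of it are
 related by a contact transformation.
\end{lemma}

We have $Q_p=\C\{z\}/(g,g_z)$, so $\tau(p)$ is the Tjurina number of $g$.
The contact equivalence class of $g$ is called the {\em type\/} of $p$. For
$k\ge2$, an $A_k$-point has type $t^{k+1}$. When $\tau(p)<\infty$, the type
is determined by the algebra $Q_p$ (see \cite{my}).

Next we define the global models. Let $g(z_1,\dots,z_\kappa)\in\m^3$ be a
polynomial with an isolated critical point, weighted homogeneous of degree
$\delta$ for positive integer weights $w_i$. For each $i$, it contains a
monomial $z_i^az_j$ with $a\ge2$, and hence
\begin{equation}\label{eq:half}
  2w_i<\delta\qquad(i=1,\dots,\kappa).
\end{equation}
(If $\kappa=0$, then $\delta$ is any positive integer.) Choose a monomial
basis $\phi_0,\dots,\phi_{\mu-1}$ of $\C[z]/(g_z)$ with $\phi_0=1$ and
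$\phi_i=z_i$ for $1\le i\le\kappa$. A {\em weighted family\/} is a
polynomial
\begin{equation}\label{eq:F}
  F(z,x)=g(z)+\sum_{j=0}^{\mu-1}a_j(x)\phi_j(z)\qquad(x\in V),
\end{equation}
where $a_j$ is a form of degree $\delta-\deg\phi_j$, and $a_j=0$ if this
number is not positive. We set
\[
  \Sigma_F:=\{(z,x)\,;\,x\ne0,\ F=F_z=0\}/\C^*,
\]
where $\C^*$ acts with weights $w_i$ on $z_i$ and $1$ on $x$. Since $g_z$
is a regular sequence, $\C[z,x]/(F_z)$ is a free $\C[x]$-module with basis
$\{\phi_j\}$. The determinant $\Delta_F$ of multiplication by $F$ on this
module is the {\em discriminant\/} of $F$. It is a form of degree
$\mu\delta$. The projection $\Sigma_F\to P^{n+1}$ is finite, with image
$\{\Delta_F=0\}$.

We say that $F$ is {\em regular\/} at a point of $\Sigma_F$ if $F,F_z$ have
independent differentials there, and {\em regular\/} if this holds at every
point. Since $a_0,\dots,a_\kappa$ have positive degrees, Bertini's theorem
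shows that $F$ is regular for general $a_j$.

Suppose that $F$ is regular. The cone over $\Sigma_F$ is then an
$(n+1)$-dimensional complete intersection with an isolated singularity, so
its link is $(n-1)$-connected by Hamm's theorem \cite{hamm}. In particular,
$\Sigma_F$ is connected, and it is simply connected if $n\ge2$. The
projection $f:\Sigma_F\to P^{n+1}$ is a closed front with dual $\nu=[F_x]$.
It satisfies
\begin{equation}\label{eq:model}
  \tau\le\mu,\qquad \nu^*\OO(1)\cong f^*\OO(\delta-1).
\end{equation}
Our criteria are as follows.

\begin{theorem}\label{thm:surface}
 Let $f:M\to P^{n+1}$ be a front, not necessarily closed. Suppose that $M$
 contains an irreducible compact analytic surface $Z$ whose points have
 finite multiplicity and are all of the same type. Then there is a weighted
 family $F$ as in \eqref{eq:F} with the following properties{\rm:}
 \begin{enumerate}
  \item $g$ represents the type of the points of $Z$, and every $a_j$
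        vanishes on $f(Z)$.
  \item $\Delta_F$ is irreducible, and $f(M)\subset\{\Delta_F=0\}$.
  \item $\Sigma_F$ is the normalization of $\{\Delta_F=0\}$.
 \end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:closed}
 Let $f:M\to P^{n+1}$ be a closed front with $n\ge2$. Then the following
 are equivalent{\rm:}
 \begin{enumerate}
  \item\label{it:small} $\tau(p)\le n-1$ for all $p\in M$.
  \item\label{it:model} $M$ is isomorphic over $P^{n+1}$ to $\Sigma_F$,
        for a regular weighted family $F$ with $\mu\le n-1$.
 \end{enumerate}
 In this case, $g$ can be taken to represent the type of a point of maximal
 multiplicity. Moreover, $M$ is simply connected, and
 $H^i(P^{n+1},\Z)\to H^i(M,\Z)$ is an isomorphism for $i<n$.
\end{theorem}

As in \cite{suy}, we call $f$ a {\em Morin front\/} if it is the
restriction to the singular set of an equidimensional map having only Morin
singularities. Here that map is required to be holomorphic.

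\begin{corollary}\label{cor:A}
 Let $f:M\to P^{n+1}$, $n\ge2$, be a closed $A$-front without $A_n$-points,
 and let $k$ be the largest index of its points. If $k=1$, then $f$ is an
 embedding. If $k\ge2$, then there are an integer $m\ge1$ and forms $a_j$
 of degree $jm$ such that $f(M)$ is the discriminant of
 \begin{equation}\label{eq:global-Ak}
   t^{k+1}+a_2(x)t^{k-1}+\dots+a_{k+1}(x).
 \end{equation}
 In this case $f(M)$ has degree $k(k+1)m$, and $f$ is a Morin front.
\end{corollary}

\begin{corollary}\label{cor:dual}
 Let $f:M\to P^{n+1}$, $n\ge2$, be a closed front which is not the
 embedding of a smooth quadric. Then $f$ or its dual has a point of
 multiplicity at least $n$.
\end{corollary}

These assertions are proved in Sections~\ref{sec:adapted}
and~\ref{sec:proof}.

\section{Adapted families}\label{sec:adapted}

In this section, $Z\subset M$ is an irreducible compact curve or surface
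whose points have finite multiplicity and the same type. We choose a
representative $g\in\m^3$ of this type. Since $f|_Z$ is finite, $Z$ is
projective. Let $s:S\to Z$ be a projective resolution, and set
\[
  \sigma:=f\circ s,\qquad H:=\sigma^*\OO(1),\qquad
  L:=H\otimes(\nu\circ s)^*\OO(1).
\]
Both $H$ and $L$ are nef and big. This remains true if $S$ is replaced by a
connected finite \'etale covering.

Let $E:=H\otimes V$. If $\ell_p\subset V$ is the line $\sigma(p)$, then
$E_p=\operatorname{Hom}(\ell_p,V)$, and we write $\iota_p\in E_p$ for the
inclusion. Near the zero section of $E$, define
\[
  \varepsilon(p,v):=(\iota_p+v)(\ell_p)\in P^{n+1}\qquad(v\in E_p).
\]
This map is a submersion on each fiber $E_p$. The vertical vector field
$\E$ on $E$ whose value at $v$ is $\iota_p+v$ is tangent to the fibers of
$\varepsilon$.

We consider formal power series $\Psi(z,v)$ in $z$ and in the linear fiber
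coordinates $v$ of $E$, with coefficients holomorphic on an open set of
$S$. A {\em formal transformation\/} $\gamma=(\psi,U)$ is the operator
$\gamma\Psi=U\cdot\Psi(\psi,v)$, where $\psi$ and $U$ are such series,
$\psi(0,0)=0$, and $\psi_z(0,0)$ and $U(0,0)$ are invertible.

Let $\Phi$ be a minimal generating family of $f$ at a point of $Z$. It is
also minimal at the nearby points of $Z$. Write $(\zeta(p),\sigma(p))$ for
the point of $\Sigma_\Phi$ corresponding to $s(p)$. We call $\Psi$
{\em admissible\/} if it is obtained, locally on $S$, by a formal
transformation from a series of the form
\[
  \Phi\bigl(z+\zeta(p),\varepsilon(p,v)\bigr).
\]
By the chain rule, an admissible $\Psi$ has the following properties:
\begin{itemize}
 \item[(P1)] For each fixed $p$, the series $\Psi,\Psi_z$ vanish at
       $(z,v)=(0,0)$ and have independent differentials there. In
       particular, $\Psi$ is not a zero divisor in $\C[[z,v]]/(\Psi_z)$.
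 \item[(P2)] Locally on $S$, we have $\E\Psi\in(\Psi,\Psi_z)$.
 \item[(P3)] $\Psi_v(0,0)$ is a frame of the conormal line bundle
       $L^{-1}\subset E^*$. A formal transformation multiplies this frame
       by $U(0,0)$.
\end{itemize}

\begin{lemma}\label{lem:cover}
 There are a finite covering $\{O_\alpha\}$ of $S$ by small balls,
 admissible series $\Psi_\alpha$ on $O_\alpha$, and formal transformations
 $\gamma_{\alpha\beta}=\gamma_{\beta\alpha}^{-1}$ on $O_\alpha\cap O_\beta$
 such that
 \[
   \Psi_\alpha|_{v=0}=g,\qquad \gamma_{\alpha\beta}\Psi_\beta=\Psi_\alpha .
 \]
\end{lemma}
\begin{proof}
 The germs $\Phi(z+\zeta(p),\sigma(p))$ are all contact equivalent to $g$.
 The orbit map of the contact group on a jet space has local holomorphic
 sections. Hence, locally on $S$, we can make these germs agree with $g$ to
 any given finite order. By finite determinacy with parameters (see
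 \cite[Chapter~I, \S2]{gls}), we can make them equal to $g$. By
 Lemma~\ref{lem:gf}, a transformation relating $\Psi_\beta$ to
 $\Psi_\alpha$ exists near each point of $O_\alpha\cap O_\beta$. Shrink the
 $O_\alpha$ slightly and pass to a sufficiently fine refinement. By the
 Lebesgue number lemma, the transformations then exist on the whole of each
 intersection.
\end{proof}

No cocycle condition is asserted for the $\gamma_{\alpha\beta}$.

\begin{lemma}\label{lem:qh}
 After a change of coordinates, $g$ is a weighted homogeneous polynomial.
\end{lemma}
\begin{proof}
 By Saito's theorem \cite{saito}, it suffices to show that $g\in(g_z)$.
 Suppose not, and choose $\rho$ with $\m^{\rho+1}\subset(g_z)$. The
 stabilizer of the $\rho$-jet of $g$ in the group of $\rho$-jets of contact
 transformations is an algebraic group. An element of its Lie algebra
 consists of a vector field $\xi$ and a function $\eta$ with
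 $\xi g+\eta g\in\m^{\rho+1}$. Then $\eta g\in(g_z)$, so $\eta(0)=0$. Hence
 the character $U(0)$ of the stabilizer has finite image. By (P3) and
 Lemma~\ref{lem:cover}, the transition functions of $L^{-1}$ lie in this
 image. So a positive power of $L$ is trivial, which is impossible because
 $L$ is big.
\end{proof}

From now on, $g$ is weighted homogeneous of degree $q$ for positive integer
weights $q_i$, with $\gcd(q,q_1,\dots,q_\kappa)=1$ and $2q_i<q$. We write
$g_i:=g_{z_i}$ and $\partial_i:=\partial/\partial z_i$, and denote by $J$
the ideal generated by the $g_i$ in the ring under consideration. Let $e_j$
be the weight of $\phi_j$. We give each coordinate of $v$ the weight $q+1$.
Then all terms of $\Psi_\alpha-g$ have weight greater than $q$.

An {\em infinitesimal transformation\/} is an operator $\theta=\xi+\eta$,
where $\xi=\sum\xi_i\partial_i$ and $\eta$ acts by multiplication. We call
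$\eta$ its {\em scalar part}. It has {\em weight $r$\/} if $\xi_i$ has
weight $q_i+r$ and $\eta$ has weight $r$. For $r\ge1$, let $\U^r$ be the
group of formal transformations such that $\psi_i-z_i$ and $U-1$ have only
terms of weight at least $q_i+r$ and $r$, respectively. Each
$\gamma\in\U^r$ is the exponential of an infinitesimal transformation
having only terms of weight at least $r$. The weight $r$ part of the latter
is the {\em leading term\/} of $\gamma$. Leading terms add under
composition, and the leading term vanishes exactly when
$\gamma\in\U^{r+1}$.

The group $T=\C^*$ acts by $(t\Psi)(z,v)=t^{-q}\Psi(t^{q_1}z_1,\dots,
t^{q_\kappa}z_\kappa,v)$. It fixes $g$, and its generator is
\[
  D:=\sum q_iz_i\partial_i-q .
\]
Let $G$ be the group of contact transformations in $z$ alone which fix $g$
and commute with $T$.

\begin{lemma}\label{lem:stab}
 $G$ is a linear algebraic group in which $T$ has finite index. Every
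 formal contact transformation in $z$ alone which fixes $g$ can be written
 uniquely as $u\lambda$, with $u\in\U^1$ and $\lambda\in G$.
\end{lemma}
\begin{proof}
 Suppose that $\theta=\xi+\eta$ involves only $z$, and that $\theta g=0$.
 Then $\theta+(\eta/q)D$ is a vector field annihilating $g$. Since $g_z$ is
 a regular sequence, it is a combination of the fields
 $g_i\partial_j-g_j\partial_i$, which have weight $q-q_i-q_j>0$. Hence
 \begin{equation}\label{eq:lie}
   \theta=-\frac{\eta(0)}{q}D+(\text{terms of positive weight}).
 \end{equation}
 For an element of $G$, the multiplier $U$ is constant and $\psi_i$ is a
 polynomial of weight $q_i$. So $G$ is a linear algebraic group, and its
 Lie algebra is $\C D$ by \eqref{eq:lie}.

 Let $\gamma$ fix $g$. Then $\gamma D\gamma^{-1}$ annihilates $g$, and its
 scalar part has constant term $-q$. By \eqref{eq:lie}, it is $D$ plus
 terms of positive weight, each of which annihilates $g$. If $\theta$ has
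 weight $r$, then $[D,\theta]=r\theta$. So these terms can be removed
 successively by conjugating with exponentials which fix $g$. This gives
 $u\in\U^1$ fixing $g$ such that $u^{-1}\gamma$ commutes with $D$. The
 decomposition is unique because $\U^1\cap G$ is trivial.
\end{proof}

Since $v$ has weight greater than every $q_i$, a formal transformation
whose restriction to $v=0$ fixes $g$ also factors as $u\lambda$, where
$u\in\U^1$ and $\lambda$ is a holomorphic map to $G$. We call $\lambda$ its
{\em graded part}. The graded part is multiplicative.

\begin{lemma}\label{lem:aut}
 Let $\Psi$ be admissible on an open subset of some $O_\alpha$, and suppose
 that all terms of $\Psi-g$ have weight greater than $q$.
 \begin{enumerate}
  \item\label{it:graded} If $\Psi|_{v=0}=g$ and $\gamma\Psi=\Psi$, then the
        graded part of $\gamma$ is trivial.
  \item\label{it:leading} Let $\theta=\xi+\eta$ have weight $r\ge1$, and
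        suppose that $\theta g=0$. Then $\theta$ is the leading term of
        some $\gamma\in\U^r$ with $\gamma\Psi=\Psi$ if and only if
        $\eta\in J$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 \ref{it:graded} Fix $p\in S$, and let $(\psi_0,U_0)$ be the restriction of
 $\gamma$ to $v=0$. Differentiating $\gamma\Psi=\Psi$ with respect to $v$
 at $v=0$, we get
 \begin{equation}\label{eq:b}
   U_0\cdot(b\circ\psi_0)\equiv b\pmod J
 \end{equation}
 for every linear combination $b$ of the components of $\Psi_v(z,0)$. By
 (P1) and $g\in\m^3$, every $1$-jet in $z$ is the $1$-jet of such a $b$.
 Taking $b=b_0$ with $b_0(0)\ne0$ gives $U_0(0)=1$. The quotients $b/b_0$
 include a system of coordinates, and they are fixed by $\psi_0$ modulo
 $J$. Hence $(\psi_0)_i\equiv z_i\pmod J$. All terms of an element of $J$
 have weight greater than $q/2>q_i$, so $\gamma\in\U^1$.

 \ref{it:leading} Suppose that $\gamma\in\U^r$ fixes $\Psi$, and write
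 $\log\gamma=\tilde\xi+\tilde\eta$. Then
 $\tilde\xi\Psi+\tilde\eta\Psi=0$. By (P1), we have
 $\tilde\eta\in(\Psi_z)$ at each point $p$. The initial forms $g_i$ of the
 $\Psi_{z_i}$ form a regular sequence, so the initial form of each element
 of $(\Psi_z)$ lies in $J$. Thus $\eta\in J$.

 Conversely, let $\eta=\sum b_ig_i$. Then $\theta-\sum b_i(g_i-g\partial_i)$
 is a vector field annihilating $g$. Hence
 \[
   \theta=\sum b_i(g_i-g\partial_i)+\sum c_{ij}(g_i\partial_j-g_j\partial_i).
 \]
 The $b_i$ and $c_{ij}$ can be chosen homogeneous and holomorphic in $p$,
 since they solve linear equations with constant coefficients. Replace $g$
 by $\Psi$ and $g_i$ by $\Psi_{z_i}$ in this formula. The result
 annihilates $\Psi$ and has initial term $\theta$. Its exponential is the
 required $\gamma$.
\end{proof}

By Lemma~\ref{lem:aut}\,\ref{it:graded}, the graded parts
$\lambda_{\alpha\beta}$ of the $\gamma_{\alpha\beta}$ form a cocycle with
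values in $G$. We replace $S$ by a connected finite \'etale covering on
which the associated $G/T$-bundle is trivial, and apply suitable constant
elements of $G$ to the $\Psi_\alpha$. Then the $\lambda_{\alpha\beta}$ take
values in $T=\C^*$. Let $K$ be the line bundle with transition functions
$\lambda_{\alpha\beta}^{-1}$, and let $\A$ be the completed symmetric
algebra of
\[
  K^{-q_1}\oplus\dots\oplus K^{-q_\kappa}\oplus E^*.
\]
The $\lambda_{\alpha\beta}$ are the transition operators of
$\A\otimes K^q$. So we may regard $g$ as a global section of
$\A\otimes K^q$, each $\Psi_\alpha$ as a local section, and each
$\gamma_{\alpha\beta}$ as an element of $\U^1$. The scalar part of an
infinitesimal transformation is a local section of $\A$.

\begin{lemma}\label{lem:K}
 We have $K^q\cong L$ and
 $\det(s^*\ker df)\cong K^{q_1+\dots+q_\kappa}$. In particular, $K$ is nef
 and big.
\end{lemma}
\begin{proof}
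 Elements of $\U^1$ have $U(0,0)=1$. So by (P3), the $(\Psi_\alpha)_v(0,0)$
 glue to a nowhere vanishing section of $L^{-1}\otimes K^q$. The kernel of
 $df$ is the tangent space of the $z$-space at the origin, on which $\U^1$
 acts unipotently. This gives the second formula.
\end{proof}

Let $\N\subset\A$ consist of the combinations of the $\phi_j$ whose
coefficients are series in $v$ alone. Then $\A=J\oplus\N$. The part of $\N$
of weight $r$ is
\[
  \N_r=\bigoplus_{e_j+(q+1)l=r}K^{-e_j}\otimes H^{-l}\otimes\Sym^lV^*.
\]
For $r\ge1$, this is a direct sum of inverses of nef and big line bundles.
If $\dim S=2$, the Kawamata--Viehweg vanishing theorem
\cite[Theorem~4.3.1]{pag} therefore gives
\begin{equation}\label{eq:vanish}
  H^0(S,\N_r)=H^1(S,\N_r)=0\qquad(r\ge1).
\end{equation}

\begin{proposition}[Existence of an adapted family]\label{prop:adapted}
 If $\dim S=2$, there is an admissible global section
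 \[
   \hat F=g+\sum_j\hat a_j\phi_j\in H^0(S,\A\otimes K^q),
 \]
 where the $\hat a_j$ are series in $v$ alone, and all terms of $\hat F-g$
 have weight greater than $q$.
\end{proposition}
\begin{proof}
 We prove by induction on $r\ge1$ that the data can be modified so that
 $\gamma_{\alpha\beta}\Psi_\beta=\Psi_\alpha$ still holds and
 \begin{itemize}
  \item[(a$_r$)] $\Psi_\alpha-g$ has only terms of weight greater than $q$,
        and its components of weight less than $q+r$ lie in
        $\N\otimes K^q$,
  \item[(b$_r$)] $\gamma_{\alpha\beta}\in\U^r$.
 \end{itemize}
 These conditions hold for $r=1$. Assume them for $r$. Whenever we replace
 $\Psi_\alpha$ by $u_\alpha\Psi_\alpha$ with $u_\alpha\in\U^r$, we replace
 $\gamma_{\alpha\beta}$ by $u_\alpha\gamma_{\alpha\beta}u_\beta^{-1}$.

 Applying $\exp\xi_\alpha$, for a vector field $\xi_\alpha$ of weight $r$,
 changes the component of $\Psi_\alpha$ of weight $q+r$ by $\xi_\alpha g$
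 and leaves the lower components fixed. Since $\A=J\oplus\N$, we can
 achieve (a$_{r+1}$) in this way.

 Let $\theta_{\alpha\beta}$ be the leading term of $\gamma_{\alpha\beta}$,
 with scalar part $\eta_{\alpha\beta}$. The component of
 $\Psi_\alpha-\Psi_\beta$ of weight $q+r$ is $\theta_{\alpha\beta}g$. It
 lies in both $J\otimes K^q$ and $\N\otimes K^q$, so
 $\theta_{\alpha\beta}g=0$. On a triple intersection,
 $\gamma_{\alpha\beta}\gamma_{\beta\alpha'}\gamma_{\alpha'\alpha}$ fixes
 $\Psi_\alpha$. By Lemma~\ref{lem:aut}\,\ref{it:leading}, the classes of
 the $\eta_{\alpha\beta}$ modulo $J$ therefore form a cocycle with values
 in $\N_r$. The first \v Cech cohomology of any open covering injects into
 sheaf cohomology. So by \eqref{eq:vanish}, there are sections
 $\eta_\alpha$ of $\N_r$ on $O_\alpha$ with
 \[
   \eta_{\alpha\beta}\equiv\eta_\alpha-\eta_\beta\pmod J.
 \]
 Apply $\exp((\eta_\alpha/q)D)$ to $\Psi_\alpha$. This preserves
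 (a$_{r+1}$), because $Dg=0$. The new leading terms $\theta_{\alpha\beta}$
 still annihilate $g$, and their scalar parts now lie in $J$. By
 Lemma~\ref{lem:aut}\,\ref{it:leading}, we can compose
 $\gamma_{\alpha\beta}$ with a transformation which fixes $\Psi_\beta$ and
 has leading term $-\theta_{\alpha\beta}$. (We do this for one ordering of
 each pair, and use the inverse for the other.) This gives (b$_{r+1}$).

 The covering is never shrunk, and the modifications of $\Psi_\alpha$ at
 the $r$-th step lie in $\U^r$. Hence their product converges to a formal
 transformation on $O_\alpha$. By (b$_r$), the limits of the $\Psi_\alpha$
 agree on the intersections. They define $\hat F$.
\end{proof}

\section{Proof of the criteria}\label{sec:proof}

Let $Z$ be as in Theorem~\ref{thm:surface}, and let $\hat F$ be the adapted
family. For $p\in S$, we use the coordinate $y:=\iota_p+v$ on $E_p$. A
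choice of a nonzero vector $x_p\in\ell_p$ identifies $E_p$ with $V$, and
$\iota_p$ with $x_p$. Then $\E$ is the Euler vector field in $y$.

\begin{lemma}\label{lem:homog}
 If $e_j\ge q$, then $\hat a_j=0$. There is an integer $m\ge1$ such that,
 for $e_j<q$ and each $p\in S$, the series $\hat a_j(p,\cdot)$ is a form of
 degree $m(q-e_j)$ in $y$, which vanishes at $y=\iota_p$.
\end{lemma}
\begin{proof}
 The part of $\hat a_j$ of degree $l$ in $v$ belongs to
 \begin{equation}\label{eq:coeff}
   H^0(S,K^{q-e_j}\otimes H^{-l})\otimes\Sym^lV^*.
 \end{equation}
 This space is zero for large $l$, as one sees by intersecting with $H$. So
 $\hat a_j$ is a polynomial in $v$. The space is also zero if $e_j\ge q$
 and $(e_j,l)\ne(q,0)$. The terms with $l=0$ and $e_j\le q$ are absent,
 because $\hat F-g$ has only terms of weight greater than $q$. Thus
 $\hat a_j|_{v=0}=0$ for all $j$, and $\hat a_j=0$ if $e_j\ge q$.

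 Since the initial forms of $\hat F_z$ form the regular sequence $g_z$, we
 have $\A=(\hat F_z)\oplus\N$. By (P2), there is locally a section $c$ of
 $\N$ with
 \[
   \E\hat F\equiv c\hat F\pmod{(\hat F_z)}.
 \]
 By (P1), this section is unique, and hence global. By \eqref{eq:vanish},
 it is a constant. On the other hand, Euler's identity in $z$ gives
 \[
   \hat F\equiv\sum_j\Bigl(1-\frac{e_j}{q}\Bigr)\hat a_j\phi_j
   \pmod{(\hat F_z)}.
 \]
 Since $\E\hat F=\sum(\E\hat a_j)\phi_j$, we obtain
 $\E\hat a_j=m(q-e_j)\hat a_j$, where $m:=c/q\in\C$.

 At $(z,v)=(0,0)$, the differentials of $\hat F$ and $\hat F_{z_i}$ are
 $d\hat a_0$ and $d\hat a_i$. So by (P1), for every $p$,
 \begin{equation}\label{eq:indep}
   d\hat a_0,\dots,d\hat a_\kappa
   \text{ are linearly independent at }y=\iota_p.
 \end{equation}
 In particular, $\hat a_0,\dots,\hat a_\kappa$ are nonconstant homogeneous
 polynomials in $y$. Their degrees $mq$ and $m(q-q_i)$ are thus positive
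 integers. As $\gcd(q,q_1,\dots,q_\kappa)=1$, the number $m$ is a positive
 integer.
\end{proof}

Set $B:=K\otimes H^{-m}$, $w_i:=mq_i$ and $\delta:=mq$. A form in $y$ is
determined by its part of top degree in $v$. So by \eqref{eq:coeff}, we may
regard $\hat a_j$ as an element of
\begin{equation}\label{eq:top}
  H^0(S,B^{q-e_j})\otimes\Sym^{m(q-e_j)}V^*.
\end{equation}
After a choice of frames, $\hat F$ gives a weighted family $F_p$ for each
$p\in S$. Their discriminants $\Delta_p$ form an element of
$H^0(S,B^{q\mu})\otimes\Sym^{\mu\delta}V^*$.

\begin{lemma}\label{lem:const}
 Each $\Delta_p$ is irreducible and vanishes on $f(M)$. Each form
 $\hat a_j(p,\cdot)$ is independent of $p$ up to a nonzero factor.
\end{lemma}
\begin{proof}
 The germ of $f$ at $s(p)$ is finite. It is also generically one-to-one,
 because $(f,\nu)$ is locally injective and $\nu$ is generically determined
 by the tangent hyperplane of the image. Let $\tilde f$ be the pullback of
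 this germ to $(V,x_p)$. For a finite, generically one-to-one germ from a
 manifold to a manifold of one dimension more, the zeroth Fitting ideal of
 the direct image of the structure sheaf is the reduced ideal of the image
 (see \cite{mp}).

 Since $\hat F$ is admissible, the completed local ring of the source of
 $\tilde f$ is isomorphic to $\C[[z,v]]/(F_p,(F_p)_z)$ as a
 $\C[[v]]$-algebra. Its Fitting ideal is generated by $\Delta_p$, because
 $z=0$ is the only critical point of $F_p(\cdot,x_p)=g$. Hence
 \begin{equation}\label{eq:local-eq}
   \Delta_p\text{ generates the ideal of the image of }\tilde f
   \text{ at }x_p.
 \end{equation}
 As $M$ is connected, $\Delta_p$ vanishes on all of $f(M)$, and so does one
 of its irreducible factors $R$. Since $f(M)$ has dimension $n$, we may
 take the same $R$ for all $p$.

 Write $\Delta_p=R\,Y_p$, where
 $Y\in H^0(S,B^{q\mu})\otimes\Sym^{l}V^*$ for some $l\ge0$. By
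 \eqref{eq:local-eq}, $\Delta_p$ divides $R$ in the local ring at $x_p$.
 Thus $Y_p(x_p)\ne0$ for every $p$. These values form a nowhere vanishing
 section, so
 \[
   B^{q\mu}\otimes H^l\cong\OO_S .
 \]
 By \eqref{eq:indep}, $\hat a_0(p,\cdot)$ is nonzero for every $p$. Hence
 $B^q$ is generated by global sections, and $B$ is nef. Intersecting the
 last formula with $H$ gives $l=0$. Therefore $\Delta_p$ is a constant
 multiple of $R$, and $B$ is a torsion line bundle. A nonzero section of a
 torsion line bundle has no zeros, and is unique up to a scalar. The last
 assertion now follows from \eqref{eq:top}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:surface}]
 Fix $p_0\in S$ and set $F:=F_{p_0}$. The first two assertions follow from
 Lemmas~\ref{lem:homog} and~\ref{lem:const}. By these lemmas and
 \eqref{eq:indep}, the only point of $\Sigma_F$ over a point of $f(Z)$ is
 $z=0$, and $F$ is regular there.

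 The scheme $\Sigma_F$ is finite over the hypersurface $\{\Delta_F=0\}$,
 and is defined by $\kappa+1$ equations in a manifold of dimension
 $n+\kappa+1$. So it is Cohen--Macaulay of pure dimension $n$. The points
 where $F$ is not regular form a closed subset, whose image in $P^{n+1}$ is
 disjoint from the surface $f(Z)$. This subset therefore has dimension at
 most $n-2$. By Serre's criterion, $\Sigma_F$ is normal. Finally,
 $\Delta_F$ generates the Fitting ideal of the direct image of
 $\OO_{\Sigma_F}$ and is an irreducible polynomial. So this direct image
 has length one at the generic point of $\{\Delta_F=0\}$. Hence
 $\Sigma_F\to\{\Delta_F=0\}$ is finite and birational, and it is the
 normalization.
\end{proof}

To treat closed fronts, we need a compact set of constant type.

\begin{lemma}\label{lem:stratum}
 Let $f$ be a closed front with $k:=\max\tau<\infty$. Then there is a
 nonempty compact analytic subset of $M$ of dimension at least $n+1-k$,
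 whose points have multiplicity $k$ and are all of the same type.
\end{lemma}
\begin{proof}
 Among the points of multiplicity $k$, choose one of maximal corank
 $\kappa$. Let $g$ represent its type, and let $W$ be the set of all points
 of this type. By semicontinuity, any point $p$ in the closure of $W$ has
 multiplicity $k$ and corank $\kappa$. Take a minimal generating family
 $\Phi$ at $p$. Choose $\rho$ so large that all germs of Tjurina number at
 most $k$ are $\rho$-determined, and consider the holomorphic map
 \[
   j:\Sigma_\Phi\longrightarrow\m^2/\m^{\rho+1},\qquad
   (z_0,x)\longmapsto\Phi(z_0+\cdot\,,x).
 \]
 For $\rho$ large, the contact orbit of a germ $h\in\m^2$ with Tjurina
 number $\tau\le k$ has codimension
 \[
   \dim\m^2/\bigl((h)+\m\cdot(h_z)\bigr)=\tau-1 .
 \]
 Orbits in the boundary of the orbit of $g$ have larger codimension, so the
 image of $j$ does not meet this boundary. Thus, near $p$, the set $W$ is
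 the inverse image of the orbit of $g$, and also of its closure. It follows
 that $W$ is a closed analytic set of codimension at most $k-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
 By \eqref{eq:model}, \ref{it:model} implies \ref{it:small}. Assume
 \ref{it:small}. The set given by Lemma~\ref{lem:stratum} is projective of
 dimension at least two, so it contains an irreducible surface $Z$. Let $F$
 be given by Theorem~\ref{thm:surface}. Since $g$ is weighted homogeneous,
 $\mu=\max\tau\le n-1$.

 The map $f$ factors through the normalization $\Sigma_F$ of its image.
 Each germ of $f$ is finite and generically one-to-one, so it is the
 normalization of a local branch of $f(M)$. Hence $M\to\Sigma_F$ is a local
 isomorphism. Since $M$ is compact, it is a finite covering. In particular,
 $\Sigma_F$ is smooth, and so $F$ is regular. Then $\Sigma_F$ is simply
 connected, and $M\cong\Sigma_F$. The link of the cone over $\Sigma_F$ is
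 an $(n-1)$-connected circle bundle over $M$. Its Gysin sequence gives the
 assertion on cohomology.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:A}]
 There are $A_n$-points near every $A_{n+1}$-point, so $k\le n-1$ and
 Theorem~\ref{thm:closed} applies. If $k=1$, then $\kappa=0$, and
 $\Sigma_F$ is the smooth hypersurface $\{a_0=0\}$. If $k\ge2$, we may take
 $g=t^{k+1}$. Then $F$ has the form \eqref{eq:global-Ak}, and
 $\deg\Delta_F=\mu\delta=k(k+1)m$.

 Since $F$ is regular, $\{F=0\}$ is a smooth hypersurface in the total
 space of $\OO(m)$. The singular set of its projection to $P^{n+1}$ is
 $\Sigma_F$. At an $A_1$-point of $\Sigma_F$, we have $F_{tt}\ne0$, and the
 projection is a fold. At an $A_j$-point with $j\ge2$, the germ of $F$ is a
 minimal generating family. A right-left equivalence with the standard
 $A_j$-front preserves the Legendrian lifts, since the regular points are
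 dense. So by Lemma~\ref{lem:gf}, $F$ is contact equivalent to
 $t^{j+1}+u_{j-1}t^{j-1}+\dots+u_0$ in suitable coordinates on $P^{n+1}$.
 The projection of the zero set of this polynomial is the $A_j$-Morin
 singularity.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:dual}]
 Suppose that both $f$ and $\nu$ have multiplicity at most $n-1$
 everywhere. By Theorem~\ref{thm:closed} and \eqref{eq:model}, there are
 positive integers $\delta,\delta'$ with
 \[
   \nu^*\OO(1)\cong f^*\OO(\delta-1),\qquad
   f^*\OO(1)\cong\nu^*\OO(\delta'-1).
 \]
 Since $f^*\OO(1)$ is ample, $(\delta-1)(\delta'-1)=1$, that is,
 $\delta=2$. By \eqref{eq:half}, this forces $\kappa=0$. So $M$ is the
 smooth quadric $\{a_0=0\}$.
\end{proof}

\begin{example}[Binary forms]\label{ex:binary}
 Let $n\ge2$, and let $V$ be the space of binary forms of degree $n+1$. The
 map
 \[
   f:P^1\times P^{n-1}\longrightarrow P^{n+1},\qquad
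   ([l],[h])\longmapsto[l^2h],
 \]
 where $\deg l=1$ and $\deg h=n-1$, is a closed $A$-front. Its maximal
 multiplicity is $n$, attained on the compact curve $\{h=l^{n-1}\}$. Its
 image is the classical discriminant, of degree $2n$. The discriminant of a
 weighted family with $g=t^{n+1}$ has degree divisible by $n(n+1)>2n$. So
 the surface in Theorem~\ref{thm:surface} cannot be replaced by a curve.
 Moreover, the dual of $f$ is the projection to $P^1$, so \eqref{eq:model}
 fails for every $\delta$. Hence $n-1$ cannot be replaced by $n$ in
 Theorem~\ref{thm:closed}.
\end{example}

\section{Hyperplane sections of projective manifolds}\label{sec:sections}

Let $X\subsetneq P^N$, $N\ge2$, be a smooth connected projective variety
which is not contained in a hyperplane. Its conormal variety
\[
  M:=\{(\Pi,x)\in\check P^N\times X\,;\,
       \text{$\Pi$ is tangent to $X$ at $x$}\}
\]
is a compact Legendrian submanifold of dimension $n=N-1$. The projection
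$f:M\to\check P^N$ is a closed front, whose image is the dual variety of
$X$. Its dual $\nu:M\to X$ is a projective bundle with fibers of dimension
$\operatorname{codim}X-1$. The fiber of $f$ over $\Pi$ is the singular
scheme of $X\cap\Pi$. So $\tau(\Pi,x)$ is the Tjurina number of $X\cap\Pi$
at $x$, which is infinite if the singularity is not isolated. The Milnor
number is at least as large.

\begin{theorem}\label{thm:sections}
 Let $X\subsetneq P^N$ be as above.
 \begin{enumerate}
  \item\label{it:all} If $X$ is not a quadric hypersurface, then some
        hyperplane section of $X$ has a singular point of Tjurina number at
        least $N-1$.
  \item\label{it:nef} If $X$ is a hypersurface of degree at least three, or
        if the canonical bundle $\omega_X$ is nef, then some hyperplane
        section of $X$ has a singular point of Tjurina number at least $N$.
 \end{enumerate}
\end{theorem}
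\begin{proof}
 \ref{it:all} The case $N=2$ is trivial. Let $N\ge3$, and suppose that
 $\tau\le N-2=n-1$ on $M$. By Theorem~\ref{thm:closed} and
 \eqref{eq:model}, we have $\nu^*\OO(1)\cong f^*\OO(\delta-1)$. Since $\nu$
 is not constant, $\delta\ge2$. So $\nu^*\OO(1)$ is ample, and $\nu$ is
 finite. Thus $X$ is a hypersurface and $\nu$ is an embedding. By
 Corollary~\ref{cor:dual}, applied to $\nu$, the variety $X$ is a quadric.

 \ref{it:nef} Suppose that $\tau\le N-1=n$ on $M$. By
 Lemma~\ref{lem:stratum}, $M$ contains a compact curve $Z$ of constant
 type. We use the notation of Section~\ref{sec:adapted} for this curve, and
 set $b:=\dim X$. The Hessian of the hyperplane section is a quadratic form
 on $(\nu\circ s)^*TX$ with values in $L$, and its kernel is $s^*\ker df$.
 The induced form on the quotient bundle is nondegenerate, so the quotient
 has degree $\frac12(b-\kappa)\deg L$. Together with Lemma~\ref{lem:K},
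 this gives
 \begin{equation}\label{eq:canonical}
   -\deg(\nu\circ s)^*\omega_X=\chi\deg L,\qquad
   \chi:=\sum_{i=1}^b\chi_i,
 \end{equation}
 where $\chi_i:=q_i/q$ for $i\le\kappa$, and $\chi_i:=1/2$ for $i>\kappa$.
 Since $\chi>0$, the bundle $\omega_X$ is not nef.

 Now let $X$ be a hypersurface of degree $d\ge3$, so that $b=N-1$. Then
 $L\cong(\nu\circ s)^*\OO(d)$ and $\omega_X\cong\OO_X(d-b-2)$. By
 \eqref{eq:canonical},
 \[
   \chi=\frac{b+2-d}{d}<\frac b3 .
 \]
 The function $t\mapsto\log(1/t-1)$ is convex on $(0,1/2]$. By the
 Milnor--Orlik formula \cite{mo}, the points of $Z$ therefore have
 multiplicity
 \[
   \mu=\prod_{i=1}^b\Bigl(\frac1{\chi_i}-1\Bigr)
   \ge\Bigl(\frac b\chi-1\Bigr)^b>2^b\ge N,
 \]
 which is a contradiction.
\end{proof}

\begin{remark}
 The singular hyperplane sections of a smooth quadric have Tjurina number
 one, so the exception in \ref{it:all} is necessary for $N\ge3$. The
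 rational normal curve of degree $N$, whose front is that of
 Example~\ref{ex:binary} with $n=N-1$, shows that the bound $N-1$ is
 attained for every $N\ge3$. We have not determined whether it is the only
 variety with this property. By the proof of \ref{it:nef}, any other example
 has codimension at least two, and its canonical bundle is not nef.
\end{remark}

\appendix
\section{Uniqueness of minimal generating families}

The existence of a minimal generating family is proved in
\cite[\S20]{agv}, and the construction there applies to holomorphic germs.
We need the uniqueness in Lemma~\ref{lem:gf} with the identity map on the
target, so we recall the standard argument.

\begin{proof}[Proof of the uniqueness in Lemma~\ref{lem:gf}]
 Let $\Phi$ and $\Phi'$ be minimal generating families of the same front
 germ. By minimality, the tangent space of $\Sigma_\Phi$ at the base point
 contains $\C^\kappa\times\{0\}$, and this subspace is the kernel of $df$.
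 The same holds for $\Phi'$. Extend the $z$-components of the isomorphism
 $\Sigma_{\Phi'}\to\Sigma_\Phi$ to the ambient space. We get a map
 $(z,x)\mapsto(\psi(z,x),x)$, which is biholomorphic because its
 differential is an isomorphism between the two kernels.

 So we may assume that $\Sigma_\Phi=\Sigma_{\Phi'}$, and that the two
 Legendrian embeddings agree. Let $I=(\Phi,\Phi_z)$ be the ideal of this
 submanifold. Along it, $d\Phi$ and $d\Phi'$ are nonzero and proportional.
 After multiplying $\Phi'$ by a unit, they are equal, and then
 $\Omega:=\Phi'-\Phi$ lies in $I^2$.

 The $z$-derivatives of the generators of $I$ vanish at the base point.
 Hence $\Omega$ and $\Omega_z$ lie in the product of $I$ with the maximal
 ideal. By Nakayama's lemma, $\Phi_t:=\Phi+t\Omega$ and its $z$-derivatives
 generate $I$ for every $t\in[0,1]$. Thus
 \[
   \frac{\partial\Phi_t}{\partial t}=\Omega
   =\eta_t\Phi_t+\sum_i\xi_{t,i}\frac{\partial\Phi_t}{\partial z_i},
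 \]
 where $\eta_t,\xi_{t,i}\in I$ depend holomorphically on $t$. Integrating
 this equation gives a contact transformation which carries $\Phi$ to
 $\Phi'$.
\end{proof}

\end{document}
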